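\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \ZZ {\mathbb Z}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cA {\mathcal A}
\def \cT {\mathcal T}
\def \dist {{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Super-Gaussian directions by planting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag proved that a random vector with an arbitrary density in $\RR^n$ has a
one-dimensional marginal whose two tails are bounded below by $c e^{-Ct^2}$ for
$0 \leq t \leq \tilde{c} \sqrt{n}$, in units of the median of its absolute value.
We give a short, self-contained proof of this theorem and of its extension to
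random vectors of effective rank $d$. After a linear change of variables, the
direction is a Gaussian vector plus a dyadically weighted sum of independent
samples. A single application of the Cauchy--Schwarz inequality handles the
entire range of $t$.
\end{abstract}

\section{Introduction}

Suppose that $X$ is uniform on the $2n$ points $\pm e_1,\ldots,\pm e_n \in \RR^n$,
and let us look for a direction $\theta$ in which $\langle X, \theta \rangle$ has
heavy tails. If $\theta$ is a standard Gaussian vector, then the distribution of
$\langle X, \theta \rangle$ is typically close to Gaussian, but its tails stop at
about $\sqrt{2 \log n}$. They are easily prolonged: for each dyadic number $s$ up
to $\sqrt{n}$, draw a sample of $X$ and add $s$ times this sample to $\theta$.
Only a few coordinates of $\theta$ change, so the bulk of the distribution is
hardly affected, while the tails now reach the order of $\sqrt{n}$. The purpose of
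this note is to show that essentially the same recipe works for every
high-dimensional distribution.

\medskip
We use the terminology of Klartag \cite{K}. A real random variable $Y$ is
{\it Super-Gaussian of length $L$} with parameters $\alpha, \beta > 0$ if
$\PP(Y = 0) = 0$ and every median $M$ of $|Y|$ satisfies
$$ \min \left \{ \PP( Y \geq t M ), \PP(Y \leq -tM) \right \} \geq \alpha e^{-t^2/\beta}
\qquad \qquad (0 \leq t \leq L). $$
A median is a number $M$ for which $\PP(|Y| \geq M)$ and $\PP(|Y| \leq M)$ are both
at least $1/2$. The definition is unaffected when $Y$ is multiplied by a non-zero
number.

\begin{theorem}[Klartag \cite{K}] \label{thm_density}
There are universal constants $c_1, c_2, c_3 > 0$ with the following property.
Whenever $n \geq 2$ and $X$ has a density in $\RR^n$, some unit vector $\theta$
makes $\langle X, \theta \rangle$ Super-Gaussian of length $c_1 \sqrt{n}$ with
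parameters $c_2, c_3$.
\end{theorem}

The uniform distribution on a Euclidean ball shows that the order $\sqrt{n}$ cannot
be increased. An earlier version of the theorem, in which the length is a power of
$\log n$, appeared in \cite{K_euro}. For uniform measures on convex bodies, see
Pivovarov \cite{Pivo}, Paouris \cite{Paouris} and the recent two-sided estimates of
Letwin and Mikulincer \cite{LM}. For arbitrary densities, the only previous proof
known to us is that of \cite{K}.

\medskip
As in \cite{K}, the density is needed only to ensure that subspaces carry little
mass. We will assume, for some number $d$, that
\begin{equation} \label{eq_rank}
\PP(X \in E) \leq \dim(E) / d \qquad \qquad \text{for every linear subspace} \ E \subseteq \RR^n.
\end{equation}
In particular $\PP(X = 0) = 0$. A random vector with a density satisfies
(\ref{eq_rank}) with $d = n$, so Theorem \ref{thm_density} is contained in the next
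statement.

\begin{theorem} \label{thm_rank}
Let $d > 1$ and let $X$ be a random vector in $\RR^n$ satisfying (\ref{eq_rank}).
Then for some unit vector $\theta$, the random variable $\langle X, \theta \rangle$
is Super-Gaussian of length $\sqrt{d}/320$ with parameters
$\alpha = e^{-130} (1 - 1/d)$ and $\beta = 1/800$.
\end{theorem}

This is Theorem 1.3 of \cite{K}, whose hypothesis, that the effective rank of $X$ is
at least $d$, consists of (\ref{eq_rank}) and a condition on the case of equality.
We do not need the latter condition. The factor $1 - 1/d$ matters only when $d$ is
close to one. It is absent from \cite{K}, where the argument is designed for large
$d$, but it cannot be dropped, and for the same reason $n = 1$ has to be excluded
from Theorem \ref{thm_density}. See Remark \ref{rem_one}.

\medskip
The proof in \cite{K} puts $X$ in a suitable linear position and then treats three
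ranges of $t$ separately: by almost-orthogonal samples, by Sudakov's minoration
together with concentration on the sphere, and by two spherical caps of nearly
maximal mass. The position is obtained by reducing the dimension, inducting on it,
and invoking results from \cite{K_euro}. We keep the two-step plan of \cite{K}, its
comparison of the median with a quantile of $|X|$, and its idea of perturbing a
random direction. The three ranges are replaced by Lemma \ref{lem_plant}, and the
position is constructed directly in Lemma \ref{lem_position}. No result from the
literature is used beyond textbook probability and linear algebra.

\medskip
Lemma \ref{lem_plant} is an instance of the planting trick, in which a distribution
containing a hidden sample is compared with one that does not. See Achlioptas and
Coja-Oghlan \cite{AC}, and Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Zadik
\cite{Z} recently used a sample observed in Gaussian noise to bound suprema of
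Gaussian processes from below, and the Gaussian shift formula is familiar from the
proof of the dual Sudakov inequality \cite[Section 3.3]{LT}. Our contribution is the
observation that samples may be planted at all scales at once, and that doing so
produces a Super-Gaussian direction.

\medskip
We write $|x|$ for the Euclidean norm, $S^{n-1}$ for the unit sphere, and $G$ for a
standard Gaussian random vector in $\RR^n$. The numerical constants have not been
optimized. We will use twice the following consequence of Fubini's theorem: if
$\PP(X = 0) = 0$, then
\begin{equation} \label{eq_generic}
\PP( \langle X, \theta \rangle = 0) = 0 \qquad \qquad \text{for Lebesgue-almost every} \ \theta \in \RR^n.
\end{equation}

\section{Proof strategy}
\label{sec_strategy}

Theorem \ref{thm_rank} rests on the following counterpart of
\cite[Proposition 2.1]{K}. The ambient dimension $n$ plays no role in it.

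\begin{proposition} \label{prop_main}
Let $d \geq 2^{14}$. Suppose that $X$ is a random vector in $\RR^n$, almost surely
non-zero, and that $U = X / |X|$ satisfies
\begin{equation} \label{eq_subiso}
\EE \langle U, y \rangle^2 \leq 4 |y|^2 / d \qquad \qquad \text{for all} \ y \in \RR^n.
\end{equation}
Then there is $0 \neq \theta \in \RR^n$ for which $\langle X, \theta \rangle$ is
Super-Gaussian of length $\sqrt{d}/320$ with parameters $e^{-130}$ and $1/800$.
\end{proposition}

Here is how $\theta$ is chosen. Fix a quantile $R > 0$ of $|X|$ with
$$ \PP(|X| > R) \leq 1/4 \leq \PP(|X| \geq R), $$
and let $\mu$ be the law of $U$ conditioned on $|X| \geq R$. Consider the set of
signed dyadic scales
$$ D = \left \{ \pm 2^k \, ; \, k \in \ZZ, \ 8 \leq 2^k \leq \sqrt{d}/16 \right \}. $$
Let $(V_s)_{s \in D}$ be samples from $\mu$, with $X$, $G$ and all of the $V_s$
independent. Our direction will be a realization of
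\begin{equation} \label{eq_theta}
\Theta = G + \sum_{s \in D} s V_s.
\end{equation}
For $s \neq 0$ and $\theta \in \RR^n$ denote
$$ H_s(\theta) = \left \{ v \in S^{n-1} \, ; \, \langle v, \theta \rangle / s \geq 1/2 \right \}. $$
Positive values of $s$ describe the upper tail and negative values the lower tail.
We need a realization $\theta$ such that
\begin{equation} \label{eq_goal}
\EE \langle U, \theta \rangle^2 \leq 4 \qquad \text{and} \qquad
\mu(H_s(\theta)) \geq e^{-2 s^2} \quad \text{for all} \ s \in D.
\end{equation}
The first inequality bounds the median and the second bounds the tails. The reason
for the second is that the planted sample $V_s$ usually lies in $H_s(\Theta)$, while
the Gaussian noise hides $V_s$ too well for $\Theta$ to locate it within a set of
$\mu$-measure less than $e^{-2s^2}$. Section \ref{sec_plant} makes this precise, and
Section \ref{sec_prop} proves the proposition. Section \ref{sec_position} passes from
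(\ref{eq_rank}) to (\ref{eq_subiso}), which proves Theorem \ref{thm_rank} for
$d \geq 2^{14}$. Smaller values of $d$ are covered by a connectedness argument in
Section \ref{sec_low}.

\section{Planting a sample}
\label{sec_plant}

In this section $\mu$ may be any Borel probability measure on $S^{n-1}$.

\begin{lemma} \label{lem_plant}
Let $V, G, W$ be independent random vectors in $\RR^n$, where $V$ has law $\mu$ and
$W$ is arbitrary. Set $Z = G + W$. Then for every $s \neq 0$,
$$ \PP \left( \mu \big( H_s(Z + sV) \big) < e^{-2s^2} \right) \leq \frac{1 + 4 \, \EE \langle V, Z \rangle^2}{s^2}. $$
\end{lemma}

\begin{proof} Consider the Borel set
$$ A = \left \{ (v, \theta) \, ; \, v \in H_s(\theta) \ \text{and} \ \mu(H_s(\theta)) < e^{-2s^2} \right \}. $$
For each $\theta$, the section $\{ v \, ; \, (v, \theta) \in A \}$ has $\mu$-measure
less than $e^{-2s^2}$. Since $V$ is independent of $Z$, it follows that
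$\PP( (V, Z) \in A ) \leq e^{-2s^2}$.

For a fixed unit vector $v$, the law of $G + sv$ has density
$x \mapsto e^{s \langle x, v \rangle - s^2/2}$ with respect to the law of $G$, and the
square of this density has expectation $e^{s^2}$. Conditioning on $V$ and $W$, and
then using the Cauchy--Schwarz inequality, we get
$$ \PP \big( (V, Z + sV) \in A \big) = \EE \left[ 1_A(V, Z) \, e^{s \langle G, V \rangle - s^2/2} \right]
\leq \sqrt{ e^{-2s^2} \cdot e^{s^2} } = e^{-s^2/2} \leq \frac{1}{s^2}. $$
Next, $\langle V, Z + sV \rangle / s = 1 + \langle V, Z \rangle / s$, so by Chebyshev's
inequality,
$$ \PP \big( V \notin H_s(Z + sV) \big) \leq \PP \left( |\langle V, Z \rangle| > \frac{|s|}{2} \right)
\leq \frac{4 \, \EE \langle V, Z \rangle^2}{s^2}. $$
If $\mu(H_s(Z + sV)) < e^{-2s^2}$, then either $(V, Z + sV) \in A$ or
$V \notin H_s(Z + sV)$. The lemma follows by adding the two bounds.
\end{proof}

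\section{Proof of the main proposition}
\label{sec_prop}

We return to the notation of Section \ref{sec_strategy}.

\begin{proof}[Proof of Proposition \ref{prop_main}]
The measure $\mu$ is at most four times the law of $U$. Hence, if $\xi$ has either of
these two laws, then $\EE \langle \xi, y \rangle^2 \leq 16 |y|^2 / d$ by
(\ref{eq_subiso}). Consequently, whenever $\xi, G, W$ are independent and
$|W| \leq \sqrt{d}/4$,
\begin{equation} \label{eq_two}
\EE \langle \xi, G + W \rangle^2 = 1 + \EE \langle \xi, W \rangle^2 \leq 2.
\end{equation}
Since $\sum_{s \in D} |s| \leq \sqrt{d}/4$, we may take for $W$ the sum of any subset
of the terms $s V_s$ in (\ref{eq_theta}).

Fix $s \in D$ and apply Lemma \ref{lem_plant} with $V = V_s$ and
$W = \sum_{r \in D \setminus \{s\}} r V_r$, so that $Z + sV = \Theta$. By
(\ref{eq_two}), the probability that $\mu(H_s(\Theta)) < e^{-2s^2}$ is at most
$9/s^2$. The second requirement in (\ref{eq_goal}) therefore fails for $\Theta$ with
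probability at most
$$ \sum_{s \in D} \frac{9}{s^2} \leq 18 \sum_{k \geq 3} 4^{-k} = \frac{3}{8}. $$
Also $\EE \langle U, \Theta \rangle^2 \leq 2$ by (\ref{eq_two}), so by Markov's
inequality the first requirement fails with probability at most $1/2$. Since $\Theta$
has a density, (\ref{eq_generic}) allows us to fix $\theta \neq 0$ satisfying
(\ref{eq_goal}) such that $Y = \langle X, \theta \rangle$ has $\PP(Y = 0) = 0$.

Every median $M$ of $|Y|$ is smaller than $5R$, because
$$ \PP( |Y| \geq 5R ) \leq \PP(|X| > R) + \PP( |\langle U, \theta \rangle| \geq 5 )
\leq \frac{1}{4} + \frac{4}{25} < \frac{1}{2}. $$
Given $0 \leq t \leq \sqrt{d}/320$, let $s$ be the least power of two with
$s \geq \max \{ 8, 10 t \}$. Then $s \leq \max \{ 8, 20 t \} \leq \sqrt{d}/16$, so
$\pm s \in D$. Moreover $sR/2 \geq tM$. Thus for either choice of sign,
$$ \PP( \pm Y \geq tM ) \geq \PP \big( |X| \geq R, \ U \in H_{\pm s}(\theta) \big)
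\geq \frac{1}{4} e^{-2s^2} \geq e^{-130} e^{-800 t^2}. \qedhere $$
\end{proof}

\section{Sub-isotropic position}
\label{sec_position}

Linear maps that make $X/|X|$ isotropic go back to Tyler \cite{Tyler}, Barthe
\cite{Barthe} and Forster \cite{Forster}. The next lemma is a version of
\cite[Lemma 6.3]{K} in which we give up a factor of four. Its proof uses a variant of
the functional behind Tyler's estimator, together with the step of contracting a heavy
direction that is common in constructions of Forster's transform (see, e.g.,
\cite{DTK}). Thanks to the spare factor, it is enough to know that the functional is
bounded below.

\begin{lemma} \label{lem_position}
If $X$ satisfies (\ref{eq_rank}), then there is an invertible linear map $T$ such that
$$ \EE \left \langle \frac{TX}{|TX|}, v \right \rangle^2 \leq \frac{4}{d} \qquad \qquad \text{for all} \ v \in S^{n-1}. $$
\end{lemma}

\begin{proof} Write $U = X/|X|$. First, there is $0 < \eps < 1$ such that
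\begin{equation} \label{eq_near}
\PP( \dist(U, E) \leq \eps ) \leq 2 \dim(E) / d \qquad \qquad \text{for every subspace} \ E \subseteq \RR^n.
\end{equation}
Indeed, this is trivial for $E = \{ 0 \}$. If no $\eps$ works, then by compactness there
are $\eps_j \to 0$ and subspaces $E_j \to E$ of a common dimension $k \geq 1$ with
$\PP(\dist(U, E_j) \leq \eps_j) > 2k/d$. With probability at least $2k/d$ infinitely
many of these events occur, and in this case $U \in E$. This contradicts
(\ref{eq_rank}).

Let $\cT$ be the set of invertible $n \times n$ matrices of operator norm at most one,
and put
$$ \Phi(T) = \EE \log |TU| - \frac{2}{d} \log |\det T| \qquad \qquad (T \in \cT). $$
We claim that $\Phi \geq \log \eps$. Write
$|Tx|^2 = \sum_i e^{-2\lambda_i} \langle x, u_i \rangle^2$ with $u_1,\ldots,u_n$
orthonormal and $\lambda_i \geq 0$. For $r > 0$ let $F_r$ be the span of those $u_i$
for which $\lambda_i > r$. Then $|TU| \geq e^{-r} \dist(U, F_r)$, so (\ref{eq_near})
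gives
$$ \EE \log \frac{\eps}{|TU|} \leq \int_0^{\infty} \PP \left( |TU| \leq \eps e^{-r} \right) dr
\leq \frac{2}{d} \int_0^{\infty} \dim(F_r) \, dr = \frac{2}{d} \sum_{i=1}^n \lambda_i. $$
As $\sum_i \lambda_i = -\log |\det T|$, this is the claim.

We may therefore fix $T \in \cT$ with $\Phi(T) \leq \inf \Phi + 1/(4d)$. Set
$\xi = TU/|TU| = TX/|TX|$. Given $v \in S^{n-1}$, let $S$ be the linear map that
multiplies $v$ by $1/\sqrt{2}$ and is the identity on $v^{\perp}$. Then $ST \in \cT$
and $|STU|^2 = |TU|^2 (1 - \langle \xi, v \rangle^2/2)$. Hence
$$ -\frac{1}{4d} \leq \Phi(ST) - \Phi(T)
= \frac{1}{2} \, \EE \log \left( 1 - \frac{\langle \xi, v \rangle^2}{2} \right) + \frac{\log 2}{d}
\leq -\frac{\EE \langle \xi, v \rangle^2}{4} + \frac{\log 2}{d}, $$
and $\EE \langle \xi, v \rangle^2 \leq (1 + 4 \log 2)/d < 4/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank} for $d \geq 2^{14}$]
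With $T$ as in Lemma \ref{lem_position}, Proposition \ref{prop_main} applies to $TX$.
It yields $\theta \neq 0$ such that
$\langle TX, \theta \rangle = \langle X, T^* \theta \rangle$ is Super-Gaussian with the
required length and parameters. The unit vector we seek is
$T^* \theta / |T^* \theta|$.
\end{proof}

\section{Low-dimensional regime}
\label{sec_low}

When $d < 2^{14}$ we have $\sqrt{d}/320 < 1/2$. The following lemma, which is
independent of the preceding sections, thus completes the proof of Theorem
\ref{thm_rank}. The idea is to rotate $\theta$ into $-\theta$ and to stop when the two
tails are balanced.

\begin{lemma} \label{lem_low}
Let $d > 1$, assume (\ref{eq_rank}) and set $\alpha = (1 - 1/d)/10$. Then there is
$\theta \neq 0$ such that $Y = \langle X, \theta \rangle$ satisfies $\PP(Y = 0) = 0$,
and $\PP(\pm Y \geq M/2) \geq \alpha$ for both signs and every median $M$ of $|Y|$.
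\end{lemma}

\begin{proof} Let $\cA$ be the set of all $\theta \in \RR^n$ for which there is $r > 0$
with
$$ \PP( \langle X, \theta \rangle > r ) > \alpha \qquad \text{and} \qquad \PP( |\langle X, \theta \rangle| < 2r ) > 1/2. $$
The second inequality forces $M < 2r$, and then the first gives
$\PP(Y \geq M/2) > \alpha$. By Fatou's lemma, $\cA$ is open. In view of
(\ref{eq_generic}), it suffices to show that $\cA \cap (-\cA)$ is non-empty.

Observe that $\theta \in \cA \cup (-\cA)$ whenever $Y = \langle X, \theta \rangle$
satisfies $\PP(Y = 0)^2 \leq 1/d$. Indeed, choose $q \geq 0$ with
$\PP(|Y| > q) \leq 3 \alpha \leq \PP(|Y| \geq q)$. Since
$\PP(Y \neq 0) \geq 1 - d^{-1/2} \geq 5 \alpha$, we have $q > 0$. As $3 \alpha < 1/2$,
the number $r = 2q/3$ works for one of $\theta$ and $-\theta$.

Now let $X'$ be an independent copy of $X$. By (\ref{eq_rank}), the vectors $X, X'$ are
linearly dependent with probability at most $1/d$. When they are not, the determinant
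$$ \Delta = \langle X, a \rangle \langle X', b \rangle - \langle X, b \rangle \langle X', a \rangle $$
is a non-zero polynomial in $(a,b) \in \RR^n \times \RR^n$. By Fubini's theorem we may
fix $a, b$ with $\PP(\Delta = 0) \leq 1/d$. For every point $\theta$ of the curve
$\{ a \cos \varphi + b \sin \varphi \, ; \, \varphi \in \RR \}$,
$$ \PP( \langle X, \theta \rangle = 0 )^2 = \PP \big( \langle X, \theta \rangle = \langle X', \theta \rangle = 0 \big)
\leq \PP(\Delta = 0) \leq 1/d. $$
The curve is therefore covered by the open sets $\cA$ and $-\cA$. It is symmetric about
the origin, so it meets both of them. Since it is connected, the two sets intersect.
\end{proof}

\begin{remark} \label{rem_one} {\rm
The dependence of $\alpha$ on $d$ in Theorem \ref{thm_rank} is of the correct order.
For $1 < d \leq 2$, let $X \in \RR^2$ equal $e_1$ with probability $1/d$ and $e_2$
otherwise. Then (\ref{eq_rank}) holds, and any marginal $Y$ with $\PP(Y = 0) = 0$ has
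$\min \{ \PP(Y \geq 0), \PP(Y \leq 0) \} \leq 1 - 1/d$. For $n = d = 1$, a random
variable that is uniform on $[1,2]$ has no Super-Gaussian multiple at all.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} Achlioptas, D., Coja-Oghlan, A., {\it Algorithmic barriers from phase
transitions}. Proc. 49th IEEE Symposium on Foundations of Computer Science (2008),
793--802.

\bibitem{Barthe} Barthe, F., {\it On a reverse form of the Brascamp--Lieb inequality}.
Invent. Math. 134 (1998), 335--361.

\bibitem{DTK} Diakonikolas, I., Tzamos, C., Kane, D. M., {\it A strongly polynomial
algorithm for approximate Forster transforms and its application to halfspace
learning}. arXiv:2212.03008.

\bibitem{Forster} Forster, J., {\it A linear lower bound on the unbounded error
probabilistic communication complexity}. J. Comput. System Sci. 65 (2002), 612--625.

\bibitem{K_euro} Klartag, B., {\it On nearly radial marginals of high-dimensional
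probability measures}. J. Eur. Math. Soc. 12 (2010), 723--754.

\bibitem{K} Klartag, B., {\it Super-Gaussian directions of random vectors}. Geometric
Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer (2017), 187--211.
Statement numbers refer to arXiv:1512.03282.

\bibitem{LT} Ledoux, M., Talagrand, M., {\it Probability in Banach spaces}. Springer,
1991.

\bibitem{LM} Letwin, B., Mikulincer, D., {\it Dimension-free Gaussian tail estimates
for linear functionals on convex bodies}. arXiv:2605.10939.

\bibitem{MNSZ} Mossel, E., Niles-Weed, J., Sun, N., Zadik, I., {\it A second moment
proof of the spread lemma}. arXiv:2209.11347.

\bibitem{Paouris} Paouris, G., {\it On the existence of supergaussian directions on
convex bodies}. Mathematika 58 (2012), 389--408.

\bibitem{Pivo} Pivovarov, P., {\it On the volume of caps and bounding the mean-width of
an isotropic convex body}. Math. Proc. Cambridge Philos. Soc. 149 (2010), 317--331.

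\bibitem{Tyler} Tyler, D. E., {\it A distribution-free $M$-estimator of multivariate
scatter}. Ann. Statist. 15 (1987), 234--251.

\bibitem{Z} Zadik, I., {\it A Bayesian proof and interpretation of Talagrand's
majorizing measure theorem}. arXiv:2605.30321.

\end{thebibliography}

\end{document}
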